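\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lib}{\mathcal{L}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cl}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\SFT}{\cl{SFT}}
\newcommand{\Poly}{\cl{P}}
\newcommand{\NP}{\cl{NP}}
\newcommand{\PP}{\cl{PP}}
\newcommand{\BPP}{\cl{BPP}}
\newcommand{\BQP}{\cl{BQP}}
\newcommand{\NQP}{\cl{NQP}}
\newcommand{\GapP}{\cl{GapP}}
\newcommand{\coCP}{\cl{coC_{=}P}}

\title{\bf A classification of deterministic, probabilistic\\ and quantum tensor formulas}
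\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaudry, Fernandez and Holzer determined the complexity of the problem SFT
(\emph{Sum-free Formula partial Trace}) over three semirings. We classify it
over every finitely generated subsemiring of $\C$ and, more generally, over
every library of unitary matrices and unit vectors which contains the stride
permutations and basis vectors and has its entries in a finitely generated
$\Q$-algebra. Exactly four cases occur: the standard, promise and nonzero
versions are complete for $(\Poly,\Poly,\Poly)$, $(\PP,\BPP,\NP)$,
$(\PP,\BQP,\NP)$ or $(\PP,\BQP,\coCP)$, under logspace reducibility.
Membership in \BPP\ and \BQP\ assumes polynomial-time computable generators,
and membership in \PP\ algebraic ones; neither assumption can be dropped.
A subsemiring of a number field which is closed under complex conjugation
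falls in a quantum case if and only if it contains $-1$ and is not an order
in a totally real or CM field. The third case is new: it has the full power
of \BQP\ although amplitudes never cancel exactly. It yields two isomorphic
semirings, one capturing \BPP\ and the other \BQP.
\end{abstract}

\section{Introduction}

An algebraic description of complexity classes fixes one computational problem
and lets an algebraic parameter select the class. Programs over finite monoids
are the classical example \cite{BT}, and tensor formulas over semirings are
another \cite{DHM}. Beaudry, Fernandez and Holzer \cite{BFH} brought quantum
computation into this picture through their problem SFT, which concerns
formulas built from unitary matrices and unit vectors by matrix and Kronecker
products. They posed it over an arbitrary subsemiring of $\C$. They showed
that its promise version captures \BQP\ over $\Q$ and \BPP\ over the
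nonnegative rationals $\Q^+$, while a Boolean variant captures \Poly.
Like Fortnow \cite{For}, they read this as evidence that negative entries,
and the interference they permit, account for the power of quantum computers.

Much is known about particular amplitudes and gates. A few rational amplitudes
suffice for \BQP\ \cite{ADH}. The class \NQP\ equals \coCP, even with
arbitrary complex amplitudes \cite{FGHP,YY}. The unitary matrices over several
subrings of $\Z[1/\sqrt2,i]$ have been matched with gate sets \cite{AGR}, and
the reversible Boolean gates have been classified \cite{AGS}. Two results are
closest to ours. Shi \cite{Shi} proved that the Toffoli gate is universal
together with any \emph{real one-qubit} gate that creates superpositions.
Recently, Liu and Meng \cite{LM} proved that computing exact amplitudes over a
finite library of qubit gates is either feasible in polynomial time or
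$\#\Poly$-hard under Turing reductions. Their dichotomy does not determine the
bounded-error power of a library, nor the complexity of testing an amplitude
for zero.

In this paper we answer both questions for tensor formulas, and classify all
three versions of SFT. The classification covers all finitely generated
subsemirings of $\C$, and also all finite gate sets, provided that tensor
factors may be exchanged and constants supplied. It rests on three facts.
First, exchanging and regrouping tensor factors of different orders already
performs all reversible computation. Second, reversible gates together with
\emph{any} non-monomial unitary matrix give \BQP; the matrix may be complex and
of any order, and its inverse is not needed. Third, a single exact cancellation
raises the nonzero version of a quantum library from \NP\ to \coCP.

For semirings of algebraic numbers we then turn the criteria into arithmetic
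ones. These show that negative entries are not the dividing line:
$\Z[\sqrt2]$ gives \Poly, $\N[\frac12,-\sqrt2]$ gives \BPP, and
$\Z[\sqrt[3]{2}]$ gives \BQP. A table at the end of
Section~\ref{sec:results} collects the results.

\section{Background on gate arrays and complexity}

Hardness is always meant under logspace many-one reductions. When we speak of
complete problems, \BPP\ and \BQP\ denote the classes of promise problems.
We write $[d]=\{0,\dots,d-1\}$, and $\ket{x}_d$ or $\ket{x}$ for the standard
basis vector of $\C^d$ with index $x\in[d]$. We let $X$ be the NOT gate,
$Z=\mathrm{diag}(1,-1)$ and $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$. The Hadamard
gate $H$ maps $\ket0,\ket1$ to $\ket+,\ket-$.

\begin{definition}
Let $\Lib$ be a set of unitary matrices and unit vectors. A \emph{gate array
over $\Lib$} has finitely many wires. Each wire has a \emph{size} $d$ and
starts in a vector of $\Lib\cap\C^d$. The array applies a sequence of gates to
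tuples of wires, each gate being a permutation matrix or a square member of
$\Lib$. It \emph{accepts} if a final measurement of a designated wire of size
$2$ gives $1$. A family of arrays is \emph{bounded} if its starting vectors
and gates come from a fixed finite set.
\end{definition}

We use the following known facts.

\begin{enumerate}
\item[(F1)] A Boolean circuit can be converted in logspace into an array of NOT
and Toffoli gates with ancillary bits. If an injective map and its inverse are
computable in polynomial time, then such an array, constructible in polynomial
time, replaces the argument by its image and clears all work bits \cite{Ben}.

\item[(F2)] Let $q$ be the fraction of inputs accepted by a given Boolean
circuit. The questions $q>0$, $q>\frac12$ and $q\ne\frac12$ are complete for
\NP, \PP\ and \coCP. Distinguishing $q\ge0.9$ from $q\le0.1$ is complete for
\BPP. Evaluating a circuit on constant inputs is complete for \Poly.

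\item[(F3)] \GapP\ contains the polynomial-time integer functions and is closed
under subtraction, multiplication and uniform exponential sums. The sets
$\{x:f(x)>0\}$ and $\{x:f(x)\ne0\}$ with $f\in\GapP$ form \PP\ and \coCP\
\cite{FFK}.

\item[(F4)] It is \BQP-hard to distinguish acceptance probability at least
$0.9$ from at most $0.1$, for qubit arrays of Hadamard and Toffoli gates with
basis inputs \cite{Shi,Aha}.\footnote{Logspace reductions suffice for the usual
reason. A reversible subarray computes the description of the circuit. The bits
of this description control swaps which bring the appropriate wires, or dummy
wires, to gates placed at fixed positions.}

\item[(F5)] Given the entries of a unitary matrix of order $M=2^\ell$ to
polynomially many bits, one can find in time polynomial in $M$ and
$1/\varepsilon$ a circuit over a fixed universal gate set which approximates it
within $\varepsilon$, up to a global phase \cite{BV,KSV}.
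\end{enumerate}

\section{Tensor algebra}

The Kronecker product acts on basis vectors as positional notation does:
\begin{equation}\label{eq:radix}
\ket{x}_a\otimes\ket{y}_b=\ket{xb+y}_{ab}.
\end{equation}
We often omit the sign $\otimes$ between vectors. The \emph{stride permutation}
$P^{ab}_b$ maps $\ket{x}_a\ket{y}_b$ to $\ket{y}_b\ket{x}_a$. Its inverse is
$P^{ab}_a$, and $P^a_1$ is the identity $I_a$.

A square matrix is \emph{monomial} if each row and each column has exactly one
nonzero entry. A non-monomial unitary matrix has a row with at least two
nonzero entries, and also such a column. Semirings contain $0$ and $1$, and
$\N[x_1,\dots,x_r]$ is the subsemiring of $\C$ generated by $x_1,\dots,x_r$.

\subsection{Tensor formulas and libraries}

\begin{definition}
Fix a finite list $g=(g_1,\dots,g_s)$ of complex numbers, closed under
conjugation. A \emph{library} is a set $\Lib$ of unitary matrices and unit
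column vectors with entries in $\Q[g]$, which contains the \emph{wiring}: all
stride permutations and all standard basis vectors. It is \emph{efficient} if
each $g_i$ can be approximated within $2^{-m}$ in time polynomial in $m$. It is
\emph{algebraic} if each $g_i$ is algebraic.
\end{definition}

Algebraic libraries are efficient. Any finite set of gates and states becomes a
library once the wiring is added. A semiring $\K\subseteq\Q[g]$ gives the
library $\Lib(\K)$ of all unitary matrices and unit vectors over $\K$. This
covers every finitely generated subsemiring of $\C$ and every subsemiring of a
number field.

A \emph{formula over $\Lib$} is a parenthesized expression in the operations
$\cdot$ and $\otimes$, with compatible orders, whose leaves are members of
$\Lib$ written out in full. Its value is denoted by $\val(F)$. An entry is
written as a polynomial in $g$, with rational coefficients in binary and
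exponents in unary. The next proposition is standard; similar encodings are
used in \cite{YY,LM}.

\begin{proposition}\label{prp:zero}
In time polynomial in $D$ one can compute an integer matrix $\Lambda_D$ such
that a rational polynomial of degree at most $D$ vanishes at $g$ if and only if
$\Lambda_D$ annihilates its vector of coefficients.
\end{proposition}

\begin{proof}
Fix a Gr\"obner basis, for a degree-compatible order, of the ideal of rational
polynomials vanishing at $g$. The remainder modulo this basis is a linear map
whose kernel is the ideal. There are $O(D^s)$ monomials of degree at most $D$.
If we always eliminate the largest reducible monomial, reducing any one of them
takes $O(D^s)$ steps. Each step adds $O(1)$ bits to the numerators and to the
common denominator. Take the remainders as columns and clear denominators.
\end{proof}

\subsection{The partial trace problem over a library}

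\begin{definition}[after \cite{BFH}]
An instance of $\SFT(\Lib)$ is a formula $F$ over $\Lib$ whose value is a
column vector $\psi\in\C^N$, together with a positive integer $k$ in binary.
Put
$$p(F,k)=\sum_{z\in[N],\ z\ge N-k}|\psi_z|^2 .$$
The \emph{standard version} asks whether $p>\frac12$. The \emph{promise
version} asks to distinguish $p\ge\frac23$ from $p\le\frac13$. The
\emph{nonzero version} asks whether $p\neq0$.
\end{definition}

Thus $p$ is the $k$th partial trace of $\psi\psi^\dagger$. We write $\SFT(\K)$
for $\SFT(\Lib(\K))$. Instances are assumed to have their leaves in $\Lib$.
By Proposition~\ref{prp:zero} this can be checked in polynomial time for finite
gate sets, for $\Q$ and $\Q^+$, and for a finitely generated semiring whose
elements are written with coefficients in $\N$.

\begin{definition}\label{def:types}
A library is \emph{quantum} if it contains a non-monomial unitary matrix. It is
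\emph{probabilistic} if it is not quantum but contains a vector with at least
two nonzero entries. Otherwise it is \emph{deterministic}.

A library \emph{cancels} if some Kronecker product of its members has a
nonempty list of nonzero entries, repetitions allowed, whose sum is $0$.
\end{definition}

We apply the same words to a semiring $\K$ through $\Lib(\K)$.

\section{From gate arrays to tensor formulas and back}

Translations in both directions appear in \cite{BFH}. We need stronger ones.
A library is not assumed to contain any logic gate, and our upper bounds must
keep exact track of which entries are multiplied together.

\subsection{From arrays to formulas}

\begin{lemma}\label{lem:wiring}
For every permutation matrix $\Pi$ of order $d$ there are a formula $W$, whose
leaves are stride permutations, and basis vectors $e,e'$ such that
$\val(W)(v\otimes e)=\Pi v\otimes e'$ for all $v\in\C^d$.
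\end{lemma}

\begin{proof}
Let $f$ be an injective map from a subset $S$ of $[a_1]\times\dots\times[a_r]$
to another such product. Call $f$ \emph{wired} if there are a formula $W$ over
stride permutations and basis vectors $e,e'$ with
$$\val(W)(\ket{x}\otimes e)=\ket{f(x)}\otimes e'\qquad(x\in S).$$
The orders of $e$ and $e'$ may differ, and may be $1$.

Reordering coordinates is wired, since adjacent coordinates are exchanged by a
matrix $I\otimes P^{ab}_b\otimes I$. Appending a constant coordinate is wired,
and so is merging two coordinates by (\ref{eq:radix}); in both cases $W$ is an
identity. The inverse of a wired map is wired, because inverses of stride
permutations are stride permutations. Wired maps can be composed, and can be
applied to some coordinates while the others are kept. To do so, juxtapose the
auxiliary vectors and reorder the factors before each step.

Now (\ref{eq:radix}) gives the following identities. In the first,
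$x<\min(a,b)$; in the others, $x$ and $y$ are bits.
\begin{align*}
\ket0_a\ket{x}_b&=\ket0_b\ket{x}_a, &
\ket{x}_2\ket0_3&=\ket{x}_3\ket{x}_2,\\
\ket{x}_2\ket1_3&=\ket{2x}_3\ket{1-x}_2, &
\ket0_3\ket{x}_2\ket{y}_2&=\ket0_2\ket{x\cdot y}_2\ket{2x+y-3xy}_3 .
\end{align*}
The first lets us change the size of a coordinate. In particular we can enlarge
it to a power of $2$ and split it into bits. The second, followed by a change
of size, copies a bit. The last two compute NOT and AND, leaving an extra
coordinate behind.

Let $f$ be the permutation of $[d]$ described by $\Pi$. A Boolean circuit for
$f$ yields a wired map $x\mapsto(f(x),j(x))$, where $j(x)$ collects the extra
coordinates. We remove them by Bennett's method \cite{Ben}. Copying $f(x)$ and
applying the inverse map shows that $x\mapsto(x,f(x))$ is wired. Likewise
$y\mapsto(y,f^{-1}(y))$ is wired, and its inverse maps $(f(x),x)$ to $f(x)$.
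Hence $f$ is wired, and the lemma follows by linearity.
\end{proof}

\begin{lemma}\label{lem:atof}
Given an array from a bounded family over a library $\Lib$, one can compute in
logspace an instance $(F,k)$ of $\SFT(\Lib)$ such that $p(F,k)$ is exactly the
acceptance probability of the array.
\end{lemma}

\begin{proof}
Replace each permutation gate by its formula from Lemma~\ref{lem:wiring}, with
a fresh wire for $e$. Only finitely many different formulas are needed. To
apply a gate, bring its wires to the front by adjacent exchanges, apply it, and
undo the exchanges. At the end bring the decision wire to the front. Each step
is the Kronecker product of a fixed formula with the identity matrices of the
remaining wires.

Let $F$ be the product of the steps with the Kronecker product of the starting
vectors, and let $k=N/2$. The last $k$ positions are those where the decision
wire carries $1$. A constant number of counters suffices to print $F$. The
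integer $k$ is a product of wire sizes, and iterated multiplication is in
logspace \cite{CDL}.
\end{proof}

All hardness proofs below construct bounded families of arrays in logspace and
end with a tacit application of this lemma.

\subsection{From formulas to arrays}

Let $(F,k)$ be an instance of length $n$.

\begin{lemma}\label{lem:normal}
In polynomial time one can list the leaves of $F$ as $A_1,\dots,A_T$ and find
integers $a_t,b_t$ such that
$$\val(F)=L_T\cdots L_1,\qquad L_t=I_{a_t}\otimes A_t\otimes I_{b_t}.$$
Every $L_t$ has at most $2^n$ rows and columns.
\end{lemma}

\begin{proof}
We obtain such a factorization for every subformula, by induction. For a matrix
product, concatenate the two lists. If $G$ has $c$ columns and $G'$ has $r$
rows, then $G\otimes G'=(G\otimes I_r)(I_c\otimes G')$, and tensoring with an
identity distributes over a matrix product.

Let $A_t$ have order $r_t\times c_t$, so that $c_t\in\{1,r_t\}$. No $L_t$ has
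more columns than rows. Hence all dimensions are at most
$N\le\prod_t r_t\le2^n$, and the arithmetic takes polynomial time.
\end{proof}

A \emph{path} is a tuple $\pi=(i_1,\dots,i_T)$ with $i_t\in[r_t]$; there are at
most $2^n$ paths. Starting from $z_0=0$, a path determines indices $j_t$ and
$z_t$ by
\begin{equation}\label{eq:step}
z_{t-1}=(x c_t+j_t)b_t+y,\qquad z_t=(x r_t+i_t)b_t+y,
\end{equation}
where the first equation defines $x\in[a_t]$, $j_t\in[c_t]$ and $y\in[b_t]$.
The \emph{end} of $\pi$ is $z_T$, and $\pi$ is \emph{accepting} if
$z_T\ge N-k$. Its \emph{weight} is $w(\pi)=\prod_t A_t(i_t,j_t)$, an entry of
$A_1\otimes\dots\otimes A_T$. By Lemma~\ref{lem:normal},
\begin{equation}\label{eq:paths}
\psi_z=\sum_{\pi\text{ with end }z}w(\pi),\qquad
p(F,k)=\sum_{\pi,\pi'}w(\pi)\overline{w(\pi')},
\end{equation}
where the second sum is over pairs of accepting paths with the same end. The
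end and the weight of a path are computable in polynomial time, the weight as
a polynomial in $g$.

\begin{lemma}\label{lem:ftoa}
If $\Lib$ is efficient, one can compute in polynomial time a qubit array over a
fixed universal gate set whose acceptance probability is within $1/20$ of
$p(F,k)$. In particular, the promise version of $\SFT(\Lib)$ is in \BQP.
\end{lemma}

\begin{proof}
Keep the index $z_t$ in binary. To apply $L_t$, use (F1) to replace $z_{t-1}$
by the triple $(x,j_t,y)$ of (\ref{eq:step}). Then apply $A_t$ to the middle
register, and use (F1) to replace $(x,i_t,y)$ by $z_t$.

The dimension of the middle register is the least power of $2$ exceeding $r_t$,
which is $O(n)$. If $A_t$ is square, extend it by an identity block. If $A_t$
is a vector $v$, pad it with zeros and put $e=\ket{r_t}$, so that $e\perp v$.
Exchange $\ket0$ with $e$, then apply the reflection $I-(e-v)(e-v)^\dagger$,
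which maps $e$ to $v$. By (F5) these unitary matrices can be approximated
within $1/(40T)$ each. The final state is then within $1/40$ of $\psi$, up to
a phase. Accept if $z_T\ge N-k$.
\end{proof}

\section{Complexity results}\label{sec:results}

\subsection{Arbitrary libraries}

\begin{theorem}\label{thm:det}
If $\Lib$ is deterministic, all three versions of $\SFT(\Lib)$ are
\Poly-complete.
\end{theorem}

\begin{proof}
Hardness follows from (F1) and (F2). Conversely, each column of each leaf has
exactly one nonzero entry. So exactly one path has nonzero weight, and
Proposition~\ref{prp:zero} lets us follow it. Since $\psi$ is a unit vector,
$p=1$ if this path is accepting and $p=0$ otherwise.
\end{proof}

The Boolean case of \cite{BFH}, read with basis vectors as inputs, is the case
$\K=\N$ of this theorem.

If $\Lib$ is not deterministic, an array can prepare a vector $u$ with
$u_au_b\ne0$ for some $a\ne b$. It is either a member of $\Lib$ or a column of
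one. The following fragment, the \emph{splitter}, is von Neumann's way of
unbiasing a coin \cite{vN}, which Shi \cite{Shi} also applied to amplitudes.
Prepare $u\otimes u$ and two bits $f,c$ equal to $0$. Apply the permutation
which exchanges
$$\ket{a,b,0,0}\leftrightarrow\ket{0,0,1,0},\qquad
\ket{b,a,0,0}\leftrightarrow\ket{0,0,1,1}$$
and fixes the other basis vectors. The splitter \emph{succeeds} if $f=1$. The
corresponding part of its output is
\begin{equation}\label{eq:split}
u_au_b\,\ket{0,0,1}\otimes(\ket0+\ket1).
\end{equation}

\begin{lemma}\label{lem:coins}
If $\Lib$ is not deterministic, the standard, promise and nonzero versions of
$\SFT(\Lib)$ are hard for \PP, \BPP\ and \NP, respectively.
\end{lemma}

\begin{proof}
Take a Boolean circuit with $m$ inputs which accepts a fraction $q$ of them.
For each input run $t$ splitters, and use the bit $c$ of the first successful
one. Reject if there is none; otherwise evaluate the circuit reversibly. Once
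the copies of $u$ are prepared, only permutations are applied. So the
acceptance probability is
$$q\,\bigl(1-(1-\beta)^t\bigr)^m,\qquad \beta=2|u_au_b|^2>0 .$$
Choose $t=O(m)$ so that the second factor exceeds $1-2^{-m-2}$. Since
$q>\frac12$ implies $q\ge\frac12+2^{-m}$, all three claims follow from (F2).
\end{proof}

The next lemma adapts the counting arguments of \cite{ADH,FGHP,YY}.

\begin{lemma}\label{lem:count}
The nonzero version of $\SFT(\Lib)$ is always in \coCP. If $\Lib$ is algebraic,
the standard version is in \PP.
\end{lemma}

\begin{proof}
Let $\Delta\le2^n$ be the product of all denominators in the instance. By
(\ref{eq:paths}), $\Delta^2p=R(g)$, where $R$ is an integer polynomial of
degree at most $2n$ with coefficients of absolute value $2^{O(n)}$. Each
coefficient is a sum over pairs of paths of a polynomial-time function. It is
therefore a \GapP\ function of the instance and the monomial. Apply
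$\Lambda_{2n}$ to the vector of coefficients and add the squares of the
resulting entries. This gives a \GapP\ function which vanishes exactly when
$p=0$.

Suppose now that $\Lib$ is algebraic. Fix a positive integer $D$ such that all
$Dg_i$ are algebraic integers. Then $D^{2n}\Delta^2(2p-1)$ is an algebraic
integer of the fixed field $\Q(g)$, and all its conjugates have modulus
$2^{O(n)}$. If it is nonzero, its norm has modulus at least $1$. So there is an
integer constant $c$ such that either $p=\frac12$ or $|p-\frac12|\ge2^{-cn}$.

Put $m=(c+2)n+2$. For each pair of paths in (\ref{eq:paths}), compute an
integer within $1$ of $2^m\,\mathrm{Re}\bigl(w(\pi)\overline{w(\pi')}\bigr)$.
The sum $G$ of these integers is a \GapP\ function, and $|G-2^mp|\le2^{2n}$.
Hence $p>\frac12$ if and only if $G-2^{m-1}-2^{2n+1}>0$.
\end{proof}

A quantum library also provides a dual of the splitter. Let $U\in\Lib$ have
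$U_{ij}U_{ij'}\ne0$ with $j\ne j'$. The \emph{merger} acts on a bit $c$ and two
fresh wires. It applies a permutation extending
$$\ket{0,0,0}\mapsto\ket{0,j,j'},\qquad\ket{1,0,0}\mapsto\ket{0,j',j},$$
and then applies $U$ to each of the two wires. It \emph{succeeds} if both carry
$i$. The corresponding part of its action on $c$ is
\begin{equation}\label{eq:merge}
U_{ij}U_{ij'}\,\ket{0,i,i}\,(\bra0+\bra1).
\end{equation}

\begin{theorem}\label{thm:quantum}
Let $\Lib$ be a quantum library.
\begin{enumerate}
\item The promise version of $\SFT(\Lib)$ is \BQP-hard, and it is
\BQP-complete if $\Lib$ is efficient.
\item The nonzero version is \coCP-complete if $\Lib$ cancels, and
\NP-complete otherwise.
\item The standard version is \PP-hard, and it is \PP-complete if $\Lib$ is
algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Membership is Lemma~\ref{lem:ftoa}. For hardness we first build a
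measurement in the basis $\ket\pm$ from repeated weak tests, in the manner of
Kitaev's eigenvalue measurement \cite{Kit}.

A \emph{test} of a qubit $q$ consists of a splitter, a controlled-NOT from its
bit $c$ to $q$, and a merger on $c$. The test \emph{fires} if the splitter and
the merger both succeed. The qubit $q$ serves only as the target of a
controlled-NOT, so the states $\ket+$ and $\ket-$ of $q$ are preserved and
remain unentangled. By (\ref{eq:split}) and (\ref{eq:merge}), the firing part
of the test leaves the new wires in a fixed basis state and acts on $q$ as
$$\kappa\,(I+X),\qquad\kappa=u_au_bU_{ij}U_{ij'}\ne0 .$$
Thus the test fires with probability $\rho=4|\kappa|^2$ on $\ket+$, and never
on $\ket-$.

Run $t\ge1$ tests on fresh wires. Reversibly compute a bit $o$ which is $1$
exactly when none of them fired. This defines an isometry
$V:\ket\pm\mapsto\ket\pm\otimes\eta_\pm$. The probability that $o=1$ is $1$ in
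$\eta_-$, and is $\delta=(1-\rho)^t$ in $\eta_+$. Define $V'$ by replacing
$\eta_+$ with its normalized part where $o=0$. Then
$$\|V-V'\|^2=2-2\sqrt{1-\delta}\le2\delta .$$
Afterwards we use $o$ only as a control and never touch the other new wires.
Under this condition $V'$ has exactly the effect of measuring $q$ in the basis
$\ket\pm$ and recording the outcome in $o$.

Take an array as in (F4), with $h$ Hadamard gates. We simulate it using $V'$.
First measure five fresh qubits $\ket0$. Whenever the outcome is $-$, swap the
measured qubit into a reserved wire. With probability $31/32$ the reserved wire
ends up in the state $\ket-$. A Toffoli gate with that wire as target then
applies a controlled-$Z$ to its two controls.

A Hadamard gate on $q$ is performed by one-bit teleportation \cite{ZLC}; see
also \cite{JLS}. Measure a fresh qubit $q'$ and apply $Z$ to it if the outcome
is $-$, so that $q'$ holds $\ket+$. Write the state of $q$ and the remaining
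wires as $\ket0\alpha_0+\ket1\alpha_1$. Apply a controlled-$Z$ to $q,q'$ and
measure $q$. For the outcome $\pm$, this leaves $q'$ and the remaining wires in
the state $\ket+\alpha_0\pm\ket-\alpha_1$. If the outcome is $-$, apply $X$ to
$q'$. In both cases the result is $\ket+\alpha_0+\ket-\alpha_1$, and we swap
$q'$ into the place of $q$.

The simulation uses $2h+5$ measurements. Replacing each $V'$ by $V$ moves the
final state by at most $(2h+5)\sqrt{2\delta}$. This is at most $1/40$ for some
$t=O(\log(h+2))$. The total probability of error is then at most
$\frac1{10}+\frac1{32}+\frac1{20}<\frac13$. The resulting arrays form a bounded
family and are constructible in logspace.

\smallskip
(2) Suppose that $\Lib$ does not cancel. All path weights are entries of one
Kronecker product of members of $\Lib$. By (\ref{eq:paths}), $\psi_z\ne0$ as
soon as one path with end $z$ has nonzero weight. So an accepting path of
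nonzero weight is a witness for $p\ne0$, and it can be checked by
Proposition~\ref{prp:zero}. Hardness for \NP\ is in Lemma~\ref{lem:coins}.

Suppose that $\Lib$ cancels. Membership in \coCP\ is in Lemma~\ref{lem:count}.
Call a linear map \emph{available} if some fragment of an array applies a
nonzero multiple of it, provided that the wires it discards are projected onto
prescribed basis vectors. By (\ref{eq:split}) and (\ref{eq:merge}),
$\ket0+\ket1$ and $\bra0+\bra1$ are available. We claim that $Z$ is available
too.

Let $A$ be a Kronecker product of members of $\Lib$ with nonzero entries
$\gamma_\ell=A(i_\ell,j_\ell)$, $\ell\in[h]$, whose sum is $0$. Regard $i_\ell$
and $j_\ell$ as tuples with one component for each factor of $A$. Given a bit
$x$, proceed as follows.
\begin{itemize}
\item With splitters, create $\sum_{\ell\in[2^r]}\ket\ell$, where $2^r\ge h$.
\item In a fresh bit compute the condition ``$x=0$ and $\ell=0$, or $x=1$ and
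$1\le\ell<h$'', and prescribe the value $1$.
\item Give each factor of $A$ a fresh wire. If the factor is a vector, the wire
starts in that vector. Otherwise load the wire with the appropriate component
of $j_\ell$, by a permutation controlled by $\ell$, and then apply the factor.
\item Subtract the components of $i_\ell$ from these wires, modulo their sizes,
and prescribe the value $0$ for each. This step and the previous one multiply
$\ket{x,\ell}$ by $\gamma_\ell$.
\item Remove the bits of $\ell$ with mergers.
\end{itemize}
Up to a common nonzero factor, $\ket0$ has been multiplied by $\gamma_0$, and
$\ket1$ by $\gamma_1+\dots+\gamma_{h-1}=-\gamma_0$. This proves the claim.

Given a Boolean circuit $\varphi$, create $\sum_y\ket y$ with splitters.
Compute $\varphi(y)$ reversibly, apply $Z$ to the result, undo the computation,
and merge all bits of $y$. Accept if all prescribed values occur. The
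acceptance probability is a nonzero multiple of
$\bigl(\sum_y(-1)^{\varphi(y)}\bigr)^2$. By (F2), the nonzero version is
\coCP-hard.

\smallskip
(3) This follows from Lemmas~\ref{lem:coins} and~\ref{lem:count}.
\end{proof}

For instance, the Hadamard gate and the wiring already give a \BQP-complete
problem. The proof also applies to ordinary qubit circuits. As far as
computational power is concerned, it removes the words ``real'' and
``one-qubit'' from Shi's theorem.

\begin{corollary}\label{cor:shi}
Let $U$ be any non-monomial unitary matrix on any number of qubits. Every
problem in \BQP\ is solved with bounded error by logspace-uniform qubit circuits
over NOT, Toffoli and $U$. Simulating $h$ Hadamard gates takes $O(h\log h)$
uses of $U$, and no use of $U^{-1}$.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:quantum}(1), take $u$ to be a column of $U$.
All wire sizes are then powers of $2$, and (F1) implements the permutation
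gates. Each test uses $U$ four times.
\end{proof}

\begin{theorem}\label{thm:prob}
Let $\Lib$ be a probabilistic library. The nonzero version of $\SFT(\Lib)$ is
\NP-complete. The promise version is \BPP-hard, and it is \BPP-complete if
$\Lib$ is efficient. The standard version is \PP-hard, and it is \PP-complete
if $\Lib$ is algebraic.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:coins} and~\ref{lem:count}, only membership in \NP\ and
\BPP\ remains. Each row of each leaf has at most one nonzero entry. Along a
path of nonzero weight, $z_t$ therefore determines $i_t$, $j_t$ and $z_{t-1}$.
Distinct paths of nonzero weight thus have distinct ends, and
$$p=\sum_{\pi\text{ accepting}}|w(\pi)|^2 .$$
Hence an accepting path of nonzero weight is a witness for $p\neq0$. Moreover,
$p$ is the probability of obtaining an accepting path when each $i_t$ is drawn
in turn with probability $|A_t(i_t,j_t)|^2$. If $\Lib$ is efficient, each draw
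can be made in polynomial time within total variation distance $1/(20T)$.
\end{proof}

Some hypothesis on the generators is needed for the promise version, since
noncomputable amplitudes allow undecidable sets to be recognized with bounded
error \cite{ADH}. For the standard version even efficiency is not enough.

\begin{proposition}
There is an efficient probabilistic library for which the standard version of
SFT is not in \PP.
\end{proposition}

\begin{proof}
Add to the wiring the vectors $\frac12(1,1,1,1)^{\mathsf T}$ and
$(g_1,g_2)^{\mathsf T}=(\sqrt{1-\theta},\sqrt\theta)^{\mathsf T}$, where
$\theta$ is constructed in stages. Enumerate the clocked \PP\ machines as
$M_1,M_2,\dots$, and start with $\theta_1=\frac12$ and $n_1=2$.

At stage $j$, build an array which chooses fairly between a coin of bias
$\theta$ and a coin of dyadic bias $1-\theta_j$. It gives an instance with
$p=(1+\theta-\theta_j)/2$, whose text does not depend on $\theta$. Determine the
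answer of $M_j$ on it by exhaustive simulation. Let $n_{j+1}$ be $n_j+2$ plus
the number of steps used so far. Put $\theta_{j+1}=\theta_j-2^{-n_{j+1}}$ if
$M_j$ accepts, and $\theta_{j+1}=\theta_j+2^{-n_{j+1}}$ otherwise.

The limit $\theta$ lies in $(\frac14,\frac34)$, and $\theta-\theta_j$ has the
sign of $\theta_{j+1}-\theta_j$. So every $M_j$ errs. To approximate $\theta$,
run the construction for $m$ steps, and let $j$ be the first stage whose
simulation is unfinished. Then $\theta_j$ can be written down in polynomial
time, and $n_{j+1}>m$ gives $|\theta-\theta_j|<2^{1-m}$. Hence the library is
efficient.
\end{proof}

\subsection{Semirings of algebraic numbers}

For a subsemiring of a number field, all the completeness statements above hold
without further hypothesis. We now express Definition~\ref{def:types} in
arithmetic terms. The main step is to construct a unit vector without dividing.

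\begin{lemma}\label{lem:binomial}
Let $x,y$ be nonzero real elements of a semiring $\K\subseteq\C$, with $x+y=1$.
Suppose that, for some integer $m\ge1$, the number $mxy$ is a sum of terms
$|z|^2$ with $z\in\K$. Then some unit vector over $\K$ has at least two nonzero
entries.
\end{lemma}

\begin{proof}
Put $\mu_i=x^iy^{m-i}$ for $0\le i\le m$, and $\nu_i=x^iy^{m-1-i}$ for
$0\le i<m$. Then $\mu_i\mu_{i+1}=xy\,\nu_i^2$. The coefficient
$\binom{2m}{2i+1}$ is even, so we can write it as $2mq_i+2r_i$ with integers
$q_i\ge0$ and $0\le r_i<m$. Note that $r_0=r_{m-1}=0$, and put $r_{-1}=r_m=0$.
Expanding $1=(x+y)^{2m}$ gives
$$1=\sum_{i=0}^{m-1}\Bigl(2q_i\,(mxy)\,\nu_i^2+r_i(\mu_i+\mu_{i+1})^2\Bigr)
+\sum_{i=0}^{m}\Bigl(\tbinom{2m}{2i}-r_{i-1}-r_i\Bigr)\mu_i^2 .$$
In the last sum the coefficients for $i=0$ and $i=m$ equal $1$. The others are
positive, because $\binom{2m}{2i}\ge2m$ for $0<i<m$. So $1$ is a sum of terms
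$|z|^2$ with $z\in\K$, among which are the nonzero terms $\mu_0^2$ and
$\mu_m^2$.
\end{proof}

An \emph{order} in a number field is a subring of algebraic integers which
spans the field over $\Q$. A \emph{CM field} is a totally imaginary quadratic
extension of a totally real field. We use three classical facts.
\begin{itemize}
\item A number field $E=\overline E\subset\C$ is totally real or CM if and only
if every embedding $E\to\C$ commutes with complex conjugation.
\item (Artin; see \cite{PD}.) Suppose that a subset of a field contains all
squares, is closed under sum and product, and omits $-1$. Then it is the
intersection of the orderings which contain it. The orderings of a number field
are given by its real embeddings.
\item (Kronecker.) An algebraic integer whose conjugates all have modulus $1$
is a root of unity.
\end{itemize}

\begin{theorem}\label{thm:arith}
Let $\K$ be a subsemiring of a number field contained in $\C$.
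\begin{enumerate}
\item $\K$ cancels if and only if $-1\in\K$.
\item If $\K=\overline\K$, then $\K$ is quantum if and only if $-1\in\K$ and
$\K$ is not an order in a totally real or CM field. Such orders are
deterministic.
\item If $-1\in\K$, then $\K$ is quantum if and only if $\K\cap\overline\K$ is
quantum or $\K$ contains a number of modulus $1$ which is not a root of unity.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $-1\in\K$, the two nonzero entries of $Z$ add up to $0$. Conversely, if
$\K$ cancels, it contains both $a$ and $-a$ for some $a\ne0$. Choose a relation
$c_0+c_1a+\dots+c_da^d=0$ with integer coefficients and $c_0>0$. Since
$\pm a^i\in\K$ for $i\ge1$, we get $-c_0\in\K$. Hence
$-1=-c_0+(c_0-1)\in\K$.

\smallskip
(2) Suppose that $-1\notin\K$. By the argument just given, no nonempty sum of
nonzero elements of $\K$ vanishes. Distinct rows of a unitary matrix $U$ over
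$\K$ satisfy $\sum_jU_{ij}\overline{U_{i'j}}=0$, with all terms in $\K$. So the
rows have disjoint supports, and $U$ is monomial.

Suppose next that $\K$ is an order in a totally real or CM field. Every
embedding maps a unit vector over $\K$ to a unit vector. If two entries were
nonzero, all conjugates of either one would have modulus less than $1$. This is
impossible for a nonzero algebraic integer. The same applies to the columns of
unitary matrices, so $\K$ is deterministic.

It remains to show that a ring $\K=\overline\K$ is either quantum or such an
order. Let $E=\Q\K$ be its field of fractions, and put $E_0=E\cap\R$ and
$\K_0=\K\cap\R$. Call an embedding $E\to\C$ \emph{compatible} if it commutes
with conjugation. The inclusion is compatible. Let $\tau_1,\dots,\tau_r$ be the
distinct restrictions to $E_0$ of the compatible embeddings; they are real.

Let $\Sigma\subseteq E_0$ be the set of finite sums of terms $z\bar z$ with
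$z\in E$. We claim that $\Sigma$ contains every $x\in E_0$ for which all
$\tau_i(x)$ are positive. By Artin's theorem it suffices to show that a real
embedding $\tau$ of $E_0$ which is nonnegative on $\Sigma$ is one of the
$\tau_i$. This is clear if $E=E_0$. Otherwise $E=E_0(\omega)$ with
$\bar\omega=-\omega$, and $\tau(\omega^2)=-\tau(\omega\bar\omega)<0$. An
extension of $\tau$ to $E$ then sends $\omega$ to a purely imaginary number,
and is therefore compatible. This proves the claim. We distinguish two cases.

\emph{(i) Some nonzero $x_0\in\K_0$ has $|\tau_i(x_0)|<1$ for all $i$.}
Put $x=x_0^2$ and $y=1-x$. Then all $\tau_i(xy)$ are positive, so
$xy\in\Sigma$. Every element of $E$ has a positive integer multiple in $\K$, so
Lemma~\ref{lem:binomial} applies. Let $v$ be the unit vector it provides, and
put $w=v\otimes v$. The reflection $I-2ww^\dagger$ is a unitary matrix over
$\K$. Since $w$ has at least four nonzero entries, some column has at least
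three nonzero entries off the diagonal. So $\K$ is quantum.

\emph{(ii) There is no such $x_0$.}
Then $(\tau_1,\dots,\tau_r)$ embeds $\K_0$ as a discrete subgroup of $\R^r$.
So $\K_0$ is a free abelian group of rank at most $r$. It spans $E_0$ over
$\Q$, whence $[E_0:\Q]\le r$ and the $\tau_i$ are all the embeddings of $E_0$.
Every embedding of $E$ is therefore a compatible embedding, possibly composed
with conjugation, and so is itself compatible. Thus $E$ is totally real or CM.
The ring $\K_0$ is finitely generated as a group, so it consists of algebraic
integers. Each $z\in\K$ is a root of the monic polynomial
$Y^2-(z+\bar z)Y+z\bar z$ over $\K_0$. Hence $\K$ is an order in $E$.

\smallskip
(3) Let $U$ be a non-monomial unitary matrix over $\K$. Its determinant lies in
$\K$ and has modulus $1$. If the determinant is a root of unity, then
$U^\dagger=\mathrm{adj}(U)/\det U$ has its entries in $\K$, so $U$ is a matrix
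over $\K\cap\overline\K$. This proves necessity.

If $\K\cap\overline\K$ is quantum, then so is $\K$. Finally, let $\lambda\in\K$
have modulus $1$ and not be a root of unity. The ring
$\Z[\lambda,\lambda^{-1}]$ is closed under conjugation. By Kronecker's theorem
it is not an order in a totally real or CM field. By (2) there is a
non-monomial unitary matrix $V$ over it. For large $j$, the matrix
$\lambda^jV$ has its entries in $\Z[\lambda]\subseteq\K$.
\end{proof}

Thus $\Z[\sqrt2]$ and all rings of cyclotomic integers are deterministic.
The ring $\Z[\sqrt[3]2]$ is quantum, although it has no denominators. The
semiring $\N[\frac12,-\sqrt2]$ contains negative numbers, but it omits $-1$
because it is isomorphic to $\N[\frac12,\sqrt2]$. It admits the unit vector
$\frac12(1,1,1,1)^{\mathsf T}$, so it is probabilistic. Inside $\Q$ the
classification is fully explicit.

\begin{corollary}
A subsemiring of $\Q$ which contains a negative number either is $\Z$, and is
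deterministic, or is quantum and cancels. A subsemiring of $\Q^+$ is
probabilistic if $1$ is a sum of two of its nonzero elements, and is
deterministic otherwise.
\end{corollary}

\begin{proof}
A subsemiring which contains a negative rational contains a negative integer,
hence $-1$, and $\Z$ is the only order in $\Q$. A subsemiring of $\Q^+$ is not
quantum. If $1=x+y$ with $x,y$ positive, some multiple of $xy$ is a positive
integer, and Lemma~\ref{lem:binomial} applies. Conversely, a unit vector with
two nonzero entries gives such a decomposition of $1$.
\end{proof}

For example, $\N[\frac13]$ is probabilistic. On the other hand $\N[\frac23]$ is
deterministic, since its elements below $1$ have even numerators.

By Theorem~\ref{thm:arith}, a quantum subsemiring of a number field cancels
whenever it is closed under conjugation. Without that hypothesis a fourth case
appears.

\begin{corollary}\label{cor:twins}
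There are isomorphic finitely generated semirings $\K_\lambda$ and $\K_\mu$ of
algebraic numbers such that the promise version of SFT is \BQP-complete over
$\K_\lambda$ and \BPP-complete over $\K_\mu$. The nonzero version is
\NP-complete over both.
\end{corollary}

\begin{proof}
The roots of $Y^4-2Y^3+Y^2-2Y+1$ are the solutions of $Y+Y^{-1}=1\pm\sqrt2$.
The minus sign gives a nonreal root $\lambda$ of modulus $1$, and the plus sign
gives a root $\mu\in(0,1)$. The field $\Q(\lambda)$ properly contains
$\Q(\sqrt2)$, so the polynomial is irreducible. Hence $\lambda\mapsto\mu$
defines an isomorphism between
$$\K_\lambda=\N[\tfrac12,\lambda,1-\lambda]\qquad\text{and}\qquad
\K_\mu=\N[\tfrac12,\mu,1-\mu].$$
The semiring $\K_\mu$ consists of nonnegative reals and contains $\frac12$, so
it is probabilistic. By the isomorphism $-1\notin\K_\lambda$, so $\K_\lambda$
does not cancel. Yet $\K_\lambda$ is quantum, because
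$$U_\lambda=\frac12\begin{bmatrix}1+\lambda&1-\lambda\\1-\lambda&1+\lambda\end{bmatrix}
=H\begin{bmatrix}1&0\\0&\lambda\end{bmatrix}H$$
is a non-monomial unitary matrix over it. Apply Theorems~\ref{thm:quantum}
and~\ref{thm:prob}.
\end{proof}

In terms of circuits, NOT, Toffoli and $U_\lambda$ compute all of \BQP\ by
Corollary~\ref{cor:shi}, while the analogue of \NQP\ over these gates is only
\NP. Figure~\ref{fig:summary} summarizes the classification.

\begin{figure}[ht]
\begin{center}
\small
\begin{tabular}{|l|c|c|c|l|}
\hline
Library & Standard & Promise & Nonzero & Examples\\
\hline\hline
quantum, cancels & \PP & \BQP & \coCP & $\Q$, $\Z[1/7]$, $\Z[\sqrt[3]2]$\\
\hline
quantum, does not cancel & \PP & \BQP & \NP & $\K_\lambda$\\
\hline
probabilistic & \PP & \BPP & \NP & $\Q^+$, $\N[1/2,-\sqrt2]$, $\K_\mu$\\
\hline
deterministic & \multicolumn{3}{|c|}{\Poly} & $\N$, $\N[2/3]$, $\Z[\sqrt2]$\\
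\hline
\end{tabular}
\caption{The four cases. Membership in \PP\ assumes an algebraic library, and
membership in \BPP\ or \BQP\ an efficient one. All other bounds hold for every
library.}
\label{fig:summary}
\end{center}
\end{figure}

\section{Conclusion}

The three semirings studied in \cite{BFH} represent three of exactly four
behaviours of sum-free tensor formulas. Randomness appears as soon as a library
contains a vector with two nonzero entries, and the full power of \BQP\ as soon
as it contains a non-monomial unitary matrix. Negative entries do not guarantee
such a matrix, and the isomorphism type of the semiring does not decide whether
one exists. Exact cancellation is a separate resource. It governs the step from
\NP\ to \coCP, whereas partial interference suffices for \BQP.

The classification uses tensor factors of different orders in an essential way,
through Lemma~\ref{lem:wiring}. For ordinary qubit circuits our arguments apply
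to gate sets containing NOT and Toffoli. They do not settle the bounded-error
power of arbitrary qubit gate sets, among which there are further tractable
families such as the Clifford gates \cite{AG,LM}.

\begin{thebibliography}{99}
\small

\bibitem{AG} S.~Aaronson and D.~Gottesman. Improved simulation of stabilizer
circuits. \emph{Phys. Rev. A} 70, 052328, 2004.

\bibitem{AGS} S.~Aaronson, D.~Grier and L.~Schaeffer. The classification of
reversible bit operations. \emph{Proc. ITCS}, 2017.

\bibitem{ADH} L.~Adleman, J.~DeMarrais and M.-D. Huang. Quantum computability.
\emph{SIAM J. Comput.} 26, 1997.

\bibitem{Aha} D.~Aharonov. A simple proof that Toffoli and Hadamard are quantum
universal. arXiv:quant-ph/0301040.

\bibitem{AGR} M.~Amy, A.~N. Glaudell and N.~J. Ross. Number-theoretic
characterizations of some restricted Clifford+T circuits. arXiv:1908.06076.

\bibitem{BT} D.~A.~M. Barrington and D.~Th\'erien. Finite monoids and the fine
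structure of $\mathrm{NC}^1$. \emph{J. ACM} 35, 1988.

\bibitem{BFH} M.~Beaudry, J.~M. Fernandez and M.~Holzer. A common algebraic
description for probabilistic and quantum computations.
arXiv:quant-ph/0212096.

\bibitem{Ben} C.~H. Bennett. Logical reversibility of computation. \emph{IBM J.
Res. Develop.} 17, 1973.

\bibitem{BV} E.~Bernstein and U.~Vazirani. Quantum complexity theory.
\emph{SIAM J. Comput.} 26, 1997.

\bibitem{CDL} A.~Chiu, G.~Davida and B.~Litow. Division in logspace-uniform
$\mathrm{NC}^1$. \emph{RAIRO Theor. Inform. Appl.} 35, 2001.

\bibitem{DHM} C.~Damm, M.~Holzer and P.~McKenzie. The complexity of tensor
calculus. \emph{Comput. Complexity} 11, 2002.

\bibitem{FFK} S.~Fenner, L.~Fortnow and S.~Kurtz. Gap-definable counting
classes. \emph{J. Comput. System Sci.} 48, 1994.

\bibitem{FGHP} S.~Fenner, F.~Green, S.~Homer and R.~Pruim. Determining
acceptance possibility for a quantum computation is hard for the polynomial
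hierarchy. arXiv:quant-ph/9812056.

\bibitem{For} L.~Fortnow. One complexity theorist's view of quantum computing.
\emph{Theoret. Comput. Sci.} 292, 2003.

\bibitem{JLS} B.~D.~M. Jones, N.~Linden and P.~Skrzypczyk. The Hadamard gate
cannot be replaced by a resource state in universal quantum computation.
arXiv:2312.03515.

\bibitem{Kit} A.~Yu. Kitaev. Quantum measurements and the Abelian stabilizer
problem. arXiv:quant-ph/9511026.

\bibitem{KSV} A.~Yu. Kitaev, A.~H. Shen and M.~N. Vyalyi. \emph{Classical and
Quantum Computation}. AMS, 2002.

\bibitem{LM} C.~Liu and B.~Meng. A dichotomy for exact quantum circuit
amplitudes. arXiv:2611.22899, 2026.

\bibitem{vN} J.~von Neumann. Various techniques used in connection with random
digits. \emph{NBS Applied Mathematics Series} 12, 1951.

\bibitem{PD} A.~Prestel and C.~N. Delzell. \emph{Positive Polynomials}.
Springer, 2001.

\bibitem{Shi} Y.~Shi. Both Toffoli and controlled-NOT need little help to do
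universal quantum computation. arXiv:quant-ph/0205115.

\bibitem{YY} T.~Yamakami and A.~C. Yao.
$\mathrm{NQP}_{\C}=\text{co-}\mathrm{C_{=}P}$. \emph{Inform. Process. Lett.}
71, 1999.

\bibitem{ZLC} X.~Zhou, D.~W. Leung and I.~L. Chuang. Methodology for quantum
logic gate construction. \emph{Phys. Rev. A} 62, 052316, 2000.

\end{thebibliography}

\end{document}
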